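\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmks}[equation]{Remarks}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cores}{cor}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kbar}{\overline{k}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
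\newcommand{\ft}{\mathfrak t}
\newcommand{\qform}[1]{\langle #1\rangle}

\title{Minuscule embeddings and Whitehead groups of type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kneser--Tits problem for groups $G$ of type $E_8$ that contain a minuscule $\SL_2$, over fields of characteristic zero and $2$-cohomological dimension at most $3$. The main examples have relative root system $BC_1$ and anisotropic kernel $E_7$. We show that the Whitehead group of $G$ has exponent dividing $3$, that it is trivial when the mod $3$ Rost invariant vanishes, and that in every case the Chow group of zero-cycles on a smooth compactification of $G$ is $\Z$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the rational points of a group $G$ of type $E_8$ over a field $k$ that admits a minuscule embedding $\SL_2 \to G$ in the sense of Gross and Garibaldi \cite{GG}. The centralizer $H$ of the $\SL_2$ is simply connected of type $E_7$. It is the automorphism group of a $56$-dimensional Freudenthal triple system $W$. When $H$ is anisotropic, $G$ has relative root system $BC_1$ and Tits index $E_{8,1}^{133}$.

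Recall that $G(k)^+$ is the subgroup generated by the $k$-points of the unipotent radicals of the parabolic $k$-subgroups. The \emph{Whitehead group} is $\Wh(k,G) = G(k)/G(k)^+$, and the Kneser--Tits problem asks whether it is trivial. For our groups, this is the question of whether $G(k)$ is simple as an abstract group \cite{Gi09}.

Fields of cohomological dimension $3$ are a natural place to ask it:
\begin{itemize}
\item In dimension at most $2$, the Whitehead group of every isotropic, simply connected, almost simple group is trivial, by Gille \cite{Gi09} and \v{C}esnavi\v{c}ius \cite{Ce}. The index $E_{8,1}^{133}$ does not occur over such fields, because the Rost invariant of split $E_7$ has trivial kernel \cite{Ga}.
\item In dimension $3$ the index does occur, see Remarks \ref{final}.
\item For groups of inner type $A$, triviality in dimension $3$ is a conjecture of Suslin \cite{Su}.
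\end{itemize}

We assume throughout that $k$ has characteristic zero, and we prove the following.

\begin{theorem} \label{main}
Suppose that $\cd_2(k) \le 3$. Let $G$ be a $k$-group of type $E_8$ with a minuscule $\SL_2$, and let $H$ be the centralizer of that $\SL_2$.
\begin{enumerate}
\item The cube of every element of $G(k)$ lies in $G(k)^+$.
\item If $H$ is split by an extension of degree prime to $3$, then $G(k) = G(k)^+$.
\item For every smooth compactification $G^c$ of $G$, the degree map $\CH_0(G^c) \to \Z$ is an isomorphism.
\end{enumerate}
\end{theorem}

By \cite{Ga}, the hypothesis in (2) is equivalent to the vanishing of the $3$-primary part of the Rost invariant of $W$. It is automatic if $\cd_3(k) \le 2$. We have not been able to remove this hypothesis, so the theorem falls short of a complete solution in dimension $3$. Parts (1) and (3) hold without it.

The proof moves a rational point, modulo $G(k)^+$, from $E_7$ into $E_6$ and then into a subgroup of type $A_1^3 \times D_4$. The two steps are carried out in sections \ref{E7.sec} and \ref{E6.sec}, and the last subgroup is analyzed in section \ref{D4.sec}. For (2) we pass from $E_6$ to $D_5$ instead, in section \ref{D5.sec}. The hypothesis on $\cd_2(k)$ enters only through Lemma \ref{qf.lem} on quadratic forms.

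As for related work: the survey \cite{Gi09} describes the problem and its history. The index $E_{8,2}^{66}$ was settled over all fields by Parimala, Tignol and Weiss \cite{PTW}, and $E_{8,2}^{78}$ by Alsaody, Chernousov and Pianzola \cite{ACP} and by Thakur \cite{Th}. The last two papers also work with trialitarian subgroups, and we use their theorem in the proof of (3). The strategy of descending along homogeneous spaces attached to a Freudenthal triple system is used in \cite{Ce} for $E_{7,1}^{66}$ in dimension $2$. Our Lemmas \ref{pair.lem} and \ref{pair2.lem} are algebraic forms of the polysphere theorem for hermitian symmetric spaces \cite{Wo}. Our main arithmetic tool is Gille's norm principle \cite{Gi97}.

\section{Generalities}

For a connected reductive $k$-group $\Gamma$, write $R\Gamma(k)$ for the normal subgroup of points that are $R$-equivalent to $1$, and $\Gamma(k)/R$ for the quotient. Since $\Gamma$ is unirational, every coset of $R\Gamma(k)$ is Zariski dense. If $\Gamma$ is a rational variety, then $R\Gamma(k) = \Gamma(k)$. We use two theorems of Gille.

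First, if $G$ is isotropic, simply connected and absolutely almost simple, then $G(k)^+ = RG(k)$ \cite[Th.~7.2]{Gi09}. Moreover $G(k) = G(k)^+ L(k)$ for a Levi subgroup $L$ of any parabolic $k$-subgroup \cite[\S6]{BT}. Hence there is a surjection
\begin{equation} \label{levi}
L(k)/R \to \Wh(k,G).
\end{equation}

Second, let $\widetilde\Gamma \to \Gamma$ be a central isogeny of connected reductive groups with kernel $\mu$, and let $\partial_E \colon \Gamma(E) \to H^1(E,\mu)$ be the connecting homomorphism. The \emph{norm principle} \cite[Th.~II.3.2]{Gi97} states that for every finite extension $E/k$,
\begin{equation} \label{NP}
\cores_{E/k} \partial_E(R\Gamma(E)) \subseteq \partial_k(R\Gamma(k)).
\end{equation}

\begin{lemma} \label{tori.lem}
Suppose that every maximal $k$-torus of $\Gamma$ is split by a Galois extension whose degree is not divisible by $9$. Then every element of $\Gamma(k)/R$ has finite order prime to $3$.
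\end{lemma}

\begin{proof}
By density, each class has a semisimple representative, which lies in a maximal $k$-torus $T$. By \cite{CTS}, $T(k)/R \cong H^1(k,T')$ for a flasque torus $T'$ split by the splitting field of $T$, and $H^1$ vanishes for a flasque torus split by a cyclic extension. A Sylow $3$-subgroup of the Galois group is cyclic. Restriction to its fixed field followed by corestriction proves the claim.
\end{proof}

\begin{lemma} \label{qf.lem}
Let $E$ be a field of characteristic zero with $\cd_2(E) \le 3$, and let $q$ be a nondegenerate quadratic form over $E$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\dim q = 8$, and the even Clifford algebra of $q$ is Brauer-equivalent to a quaternion algebra over its center.
\item[(b)] $\dim q = 6$, the signed discriminant of $q$ is $a\delta$, and the Clifford algebra of $q$ is split by $E(\sqrt a, \sqrt\delta)$.
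\end{enumerate}
Then every $\lambda \in E^\times$ is a norm from an extension of degree at most $2$ over which $q$ is isotropic.
\end{lemma}

\begin{proof}
We first find a form $q_0$ of smaller even dimension with the same discriminant and the same Clifford invariant $c(q)$.

In case (a), let $\delta$ be the discriminant. Then $c(q) = [P] + (\delta,e)$ for a quaternion $E$-algebra $P$ and some $e \in E^\times$. This is clear if $\delta$ is a square. Otherwise $c(q)$ restricts to a quaternion algebra over $E(\sqrt\delta)$ with trivial corestriction, and that algebra descends to $E$ \cite[2.22, 3.1]{KMRT}. Take for $q_0$ the orthogonal sum of the norm form of $P$ and $\qform{e}\qform{1,-\delta}$.

In case (b), $c(q) = (a,e) + (\delta,f)$ for some $e,f \in E^\times$, because every $2$-torsion Brauer class split by $E(\sqrt a,\sqrt\delta)$ has this form \cite{LLT}. Take $q_0 = \qform{e}\qform{1,-a} \perp \qform{af}\qform{1,-\delta}$.

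By Merkurjev's theorem, $q - q_0$ lies in $I^3E$, and $I^4E = 0$ by \cite{OVV}. So $\qform{1,-\lambda}q$ is Witt-equivalent to the smaller form $\qform{1,-\lambda}q_0$, and it is isotropic. If $q$ is isotropic, there is nothing to prove. Otherwise $\lambda = q(v)/q(w)$ for some nonzero vectors $v,w$. A plane containing $v$ and $w$ has the form $\qform{q(w)}\qform{1,-c}$ for a nonsquare $c$. Then $\lambda$ is a norm from $E(\sqrt c)$, over which $q$ is isotropic.
\end{proof}

\section{$A_1$ case: the centralizer and its subgroups} \label{sub.sec}

Let $G$, $H$ and $W$ be as in the introduction, and let $S$ be a split maximal torus of the minuscule $\SL_2$. The centralizer $L = H.S$ of $S$ is a Levi subgroup of $G$. It acts faithfully on $W$, with $S$ acting by scalars, and it preserves the alternating form $\qform{\,,}$ on $W$ up to a multiplier \cite[\S4]{GG}. In view of \eqref{levi}, we work in $L$ from now on.

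Over $\kbar$, consider the decomposition of $\Lie(G)$ under $\Spin_8 \times \Spin_8$ given in \cite[\S11]{GG}. The first factor contains four commuting root subgroups $\SL_2$, one of which we may take to be the minuscule $\SL_2$. Let $A_1, A_2, A_3$ be the other three, with standard representations $P_1,P_2,P_3$, and put $A = A_1 \times A_2 \times A_3$. Let $D$ be the second $\Spin_8$, with $8$-dimensional representations $V_1,V_2,V_3$. As representations of $A \times D$,
\begin{align}
\fh &= \fa \oplus \fd \oplus (P_2 \otimes P_3 \otimes V_1) \oplus (P_3 \otimes P_1 \otimes V_2) \oplus (P_1 \otimes P_2 \otimes V_3), \label{h.dec} \\
W &= W_8 \oplus U, \quad \text{where } W_8 = P_1 \otimes P_2 \otimes P_3 \text{ and } U = \textstyle\bigoplus_i P_i \otimes V_i. \label{W.dec}
\end{align}
Write $h_i$ for the element $\mathrm{diag}(1,-1)$ of $\fa_i$, and put $h = h_1+h_2+h_3$. The eigenvalues of $h$ on $\fh$ are $0,\pm2$, so $h$ is twice a minuscule coweight of $E_7$. Its eigenvalues on $W$ are $3,1,-1,-3$, with multiplicities $1,27,27,1$.

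We call a $k$-subgroup of $H$ a \emph{triad} if it is conjugate to $A$ over $\kbar$, and we use the same notation for it. Thus a triad has the form
\[
A = \Res_{F/k} \SL_1(Q)
\]
for a cubic \'etale $k$-algebra $F$ and a quaternion $F$-algebra $Q$. It is a rational variety, its center is $Z = \Res_{F/k}\mu_2$, and $\fa$ is the space of pure quaternions in $Q$. The group $D = Z_H(A)^\circ$ and the subspaces $W_8$ and $U$ are defined over $k$. We put
\[
C = D \times S \quad \text{and} \quad B = A.C.
\]

Let $\epsilon_i$ be the element $-1$ of $A_i$, and let $z_i$ be the nontrivial central element of $D$ that acts trivially on $V_i$. By \eqref{W.dec},
\begin{equation} \label{center}
\epsilon_i = (z_i,-1) \in C \quad \text{and} \quad \epsilon_1\epsilon_2 = z_3.
\end{equation}
Hence $A \cap C = Z$. There are central isogenies
\begin{equation} \label{isog}
A \times C \to B \to A/Z \times C/Z,
\end{equation}
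each with kernel isomorphic to $Z$. Here $A/Z = \Res_{F/k}\PGL_1(Q)$ and $C/Z = D^{\mathrm{ad}} \times S/\mu_2$.

We will need one fact about $D$. Let $F \to E$ be a homomorphism to a field that splits $Q$. It singles out a factor $A_i$, which is defined and split over $E$. Then $P_i$ is defined over $E$, and so is $V_i$ by \eqref{W.dec}. Therefore $D_E = \Spin(q)$ for a quadratic form $q$ on $V_i$. Write $F \otimes E = E \times F'$. The half-spin representations of $q$ are the other two $V_j$, and $P_j \otimes V_j$ is defined over $F'$. It follows that
\begin{equation} \label{cliff}
\text{$C_0(q)$ has center $F'$ and is Brauer-equivalent to $Q \otimes_F F'$.}
\end{equation}

Table \ref{groups} lists the subgroups that will appear.

\begin{table}[hbt]
\[
\begin{array}{cccc}
\text{group} & \text{semisimple type} & \text{dimension} & \text{section} \\ \hline
L & E_7 & 134 & \ref{sub.sec} \\
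B & A_1^3 \times D_4 & 38 & \ref{sub.sec} \\
M & E_6 & 80 & \ref{E7.sec} \\
M_1 & D_5 & 48 & \ref{D5.sec} \\
B_1 & A_1^2 \times D_3 & 21 & \ref{D5.sec}
\end{array}
\]
\caption{The group $L$ and some of its subgroups} \label{groups}
\end{table}

\section{$D_4$ case: $R$-equivalence in the group $B$} \label{D4.sec}

Fix a triad $A$. The two propositions in this section use the two isogenies in \eqref{isog}.

\begin{prop} \label{lift.prop}
If $\cd_2(k) \le 3$, then $RB(k)$ maps onto $(A/Z)(k) = Q^\times/F^\times$. Consequently $B(k) = RB(k)\,D(k)$.
\end{prop}

\begin{proof}
Let $\partial \colon B(k) \to H^1(k,Z) = F^\times/F^{\times2}$ be the connecting map for $A \times C \to B$. It sends $b$ to the reduced norm of the image of $b$ in $Q^\times/F^\times$. The classes in $Q^\times/F^\times$ whose reduced norm is a square come from $A(k)$, which lies in $RB(k)$. So it suffices to show that $\partial(RB(k))$ contains the class of every $\nu \in \Nrd(Q^\times)$.

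We may assume that $\nu$ is $1$ outside one factor field $F_0$ of $F$. Its component in $F_0$ is $N_{E/F_0}(\lambda)$ for a field $E \supseteq F_0$ that splits $Q$ and some $\lambda \in E^\times$. Let $A_i$ and $q$ be as in \eqref{cliff}. By Lemma \ref{qf.lem}(a), after enlarging $E$ and changing $\lambda$, we may assume that $q$ is isotropic over $E$.

A hyperbolic plane in $q$ gives an embedding $\gamma \colon \Gm = \Spin_2 \to D_E$ with $\gamma(-1) = z_i$. Let $\alpha \colon \Gm \to A_i$ be a coroot defined over $E$. The cocharacter
\[
t \mapsto (\alpha(t), \gamma(t), t) \in A \times D \times S
\]
sends $-1$ into the kernel of $A \times C \to B$, by \eqref{center}. It therefore induces a homomorphism $\Gm \cong \Gm/\mu_2 \to B_E$. The image of $\lambda$ lies in $RB(E)$. Its class in $H^1(E,Z)$ is represented by $(\lambda,1) \in (E \times F')^\times$, whose corestriction is $\nu$. Now apply \eqref{NP}.

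For the last claim, the kernel of $B \to A/Z$ is $C = D \times S$, and $S(k) \subseteq RB(k)$.
\end{proof}

The next result holds with no assumption on the cohomological dimension.

\begin{prop} \label{cube.prop}
For every $d \in D(k)$, the element $d^3$ lies in $RB(k)$.
\end{prop}

\begin{proof}
Multiplying $d$ by an element of $RD(k)$, we may assume that it lies in a maximal $k$-torus $T$ of $D$. Let $\Omega_i$ be the set of weights of $T$ on $V_i$, and let $\Omega$ be the union of these three disjoint sets. Normalize the inner product so that roots have squared length $2$. Then $\Omega_i$ consists of an orthonormal basis and its negative, and weights from different $\Omega_i$ have inner product $\pm\frac12$. The inner product identifies each $\omega \in \Omega$ with a cocharacter $\omega^*$ of the image of $T$ in $D^{\mathrm{ad}}$. Twice $\omega^*$ is a cocharacter of $T$, and it sends $-1$ to $z_i$ if $\omega \in \Omega_i$.

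Let $\mathcal E = \End_{A \times T}(U)$. This is an \'etale $k$-algebra of degree $24$ containing $F$. We write $e_\omega$, for $\omega \in \Omega$, for the coordinates of $e \in \mathcal E$ over $\kbar$. It has an involution induced by $\omega \mapsto -\omega$. Define a $k$-homomorphism
\[
\widetilde\psi \colon \Res_{\mathcal E/k}\Gm \to C, \qquad e \mapsto \prod_{\omega \in \Omega} \big((2\omega^*)(e_\omega),\, e_\omega\big).
\]
By \eqref{center}, its restriction to $\Res_{\mathcal E/k}\mu_2$ is the norm map to $Z$. So there is a homomorphism $\psi \colon \Res_{\mathcal E/k}\Gm \to C/Z$ with $\psi(e^2) = \widetilde\psi(e)Z$. The connecting map for $C \to C/Z$ sends $\psi(e)$ to the class of $N_{\mathcal E/F}(e)$.

The numbers $\omega(d)$ are the coordinates of an element of $\mathcal E$ of norm $1$ for the involution. By Hilbert's Theorem 90, there is an $e \in \mathcal E^\times$ such that
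\[
e_\omega/e_{-\omega} = \omega(d) \quad \text{for all } \omega \in \Omega.
\]
For each $i$, the weights in $\Omega_i$ span the character group of $T/\langle z_i \rangle$. Evaluating them gives
\begin{equation} \label{onefactor}
\prod_{\omega \in \Omega_i} \omega^*(e_\omega) = d \quad \text{in } T/\langle z_i\rangle.
\end{equation}
This has two consequences. Multiplying over the three values of $i$ shows that $\psi(e)$ and $d^3$ have the same image in $D^{\mathrm{ad}}$. Next, apply the connecting map for $T \to T/\langle z_i\rangle$ to \eqref{onefactor}, over the factor field of $F$ corresponding to $i$. The right side gives the trivial class, so $N_{\mathcal E/F}(e)$ is a square in $F$. In particular, $N_{\mathcal E/k}(e) = c^2$ for some $c \in k^\times$. Thus
\begin{equation} \label{psie}
\text{$\psi(e)$ is the image of $(d^3,c) \in C(k)$.}
\end{equation}

Let $\mathcal O$ be the semilocal ring of the affine $t$-line at $0$ and $1$, and put $e(t) = 1 + t(e-1)$, a unit in $\mathcal E \otimes \mathcal O$. The space $U$ is a free $Q$-module of rank $4$, and $\mathcal E$ is a maximal \'etale $F$-subalgebra of $\End_Q(U) \cong M_4(Q)$. So $N_{\mathcal E/F}(e(t))$ is the reduced norm of a matrix in $\GL_4(Q \otimes \mathcal O)$. Since $Q \otimes \mathcal O$ is semilocal, that matrix is a product of elementary matrices and a matrix $\mathrm{diag}(g(t),1,1,1)$. Hence $N_{\mathcal E/F}(e(t)) = \Nrd g(t)$.

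The $\mathcal O$-point $(g(t), \psi(e(t)))$ of $A/Z \times C/Z$ therefore has trivial class in $H^1(\mathcal O,Z)$ for the second isogeny in \eqref{isog}. It lifts to a point $b(t) \in B(\mathcal O)$. The kernel of $B \to C/Z$ is $A$. So $b(0)$ lies in $A(k)$, and by \eqref{psie} $b(1)$ lies in $d^3 S(k)A(k)$. As $A(k)$ and $S(k)$ are contained in $RB(k)$, so is $d^3$.
\end{proof}

\section{$E_7$ case: a hermitian symmetric space} \label{E7.sec}

Choose $x \in W$ at which the quartic form is nonzero. Over $\kbar$, it is conjugate under $L$ to a sum of two eigenvectors of $h$ with eigenvalues $3$ and $-3$, and its stabilizer in $H$ has type $E_6$ \cite{SK}. Let $y_0 \in \fh$ be the image of $x$ under the quadratic moment map $W \to \fh^* \cong \fh$. The element $y_0$ is fixed by this $E_6$. It is nonzero, because the quartic form is a multiple of the composition of the moment map with the Killing form.

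So $y_0$ is conjugate over $\kbar$ to $\sqrt a\, h$ for some nonzero $a$. Evaluating the Killing form shows that $a$ lies in $k$. We put $K = k[t]/(t^2-a)$.

Let $Y \subset \fh$ be the orbit of $y_0$ under $L$, and let $M$ be the centralizer of $y_0$ in $L$. Then $M$ is connected reductive of type $E_6$, and $Y$ is a $k$-variety of dimension $54$. The set $Y(k)$ is dense, and it contains $-y_0$.

\begin{lemma} \label{pair.lem}
There is a dense open $H$-stable subset of $Y \times Y$ whose $k$-points $(y,y')$ have the following property. The elements $y$ and $y'$ generate the Lie algebra of a triad, and in the corresponding algebra $Q$ we have $y^2 = y'^2 = a$ and $y+y' \in Q^\times$.
\end{lemma}

\begin{proof}
The subalgebra generated by two $k$-points is defined over $k$, so we may work over $\kbar$. The $A$-orbit $Y_A$ of $\sqrt a\,h$ consists of the triples of trace-zero matrices $(y_1,y_2,y_3)$ with $y_i^2 = a$. It has dimension $6$.

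Consider the pairs $(y,y') \in Y_A \times Y_A$ such that $y_i$ and $y_i'$ generate $\fa_i$, each $y_i+y_i'$ is invertible, and the three traces $\mathrm{tr}(y_iy_i')$ are distinct. They form a dense open set $\mathcal P$. The last condition prevents two of the components from being related by an isomorphism $\fa_i \to \fa_j$. So by Goursat's lemma each pair in $\mathcal P$ generates $\fa$.

The group $A.D$ has finite index in the normalizer of $A$ in $H$. Hence the map
\[
H \times^{A.D} \mathcal P \to Y \times Y
\]
has finite fibers. Its source has dimension $133 - 37 + 12 = 108$, so it is dominant. The interior of its image is the required subset.
\end{proof}

\begin{prop} \label{trans.prop}
If $\cd_2(k) \le 3$, then $RL(k)$ acts transitively on $Y(k)$.
\end{prop}

\begin{proof}
Suppose first that $(y,y')$ is as in Lemma \ref{pair.lem}. The quaternion $g = y+y'$ satisfies $gy = a + y'y = y'g$. By Proposition \ref{lift.prop}, some $b \in RB(k)$ acts on $\fa$ as conjugation by $g$. This $b$ carries $y$ to $y'$.

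The open set in Lemma \ref{pair.lem} is $H$-stable, so it meets $\{y\} \times Y$ for every $y \in Y$. Since $Y(k)$ is dense, any two points of $Y(k)$ can be joined in this way to a common third point.
\end{proof}

\section{$E_6$ case: outer automorphisms} \label{E6.sec}

By Proposition \ref{trans.prop}, every class in $L(k)/R$ meets $M(k)$. But a general element of $M$ lies in a torus on which the Galois group may act through the whole Weyl group of $E_6$. It is better to use the coset
\[
M^- = \{ l \in L \mid l y_0 = -y_0 \},
\]
whose elements induce outer automorphisms of $E_6$.

\begin{lemma} \label{outer.lem}
There is a dense open subset of $M^-$, each $k$-point of which lies in the group $B$ attached to some triad.
\end{lemma}

\begin{proof}
Work first over $\kbar$, with $y_0 = \sqrt a\,h$. Let $w \in A$ have all three components equal to $\left(\begin{smallmatrix} 0&1\\-1&0 \end{smallmatrix}\right)$, and let $T_1$ be a maximal torus of $C$. For $t \in T_1$, the element $wt$ lies in $M^- \cap B$, it is semisimple, and $(wt)^4 = t^4$. By \eqref{h.dec}, for $t$ in a dense open subset $T_1'$ of $T_1$, the centralizer of $t^4$ in $\Lie(L)$ is $\fa \oplus \ft_1$.

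Fix such a $t$. The vectors in $\fm$ fixed by $wt$ lie in $\fm \cap (\fa \oplus \ft_1)$, which is spanned by $\ft_1$ and the $h_i$. As $wt$ negates each $h_i$, the fixed space is exactly $\ft_1$. Hence
\[
\fm = (\Ad(wt)^{-1} - 1)\fm \oplus \ft_1.
\]
So the map $M \times T_1' \to M^-$ given by $(m,t) \mapsto m\,wt\,m^{-1}$ has surjective differential at $(1,t)$. Its image contains a dense open set.

Let $n$ be a $k$-point of the image. The derived group of $Z_L(n^4)^\circ$ is defined over $k$ and is conjugate to $A$, so it is a triad. The element $n$ lies in the corresponding group $B$.
\end{proof}

\begin{theorem} \label{exp.thm}
If $\cd_2(k) \le 3$, then $L(k)/R$ has exponent dividing $3$.
\end{theorem}

\begin{proof}
Let $l \in L(k)$. By Proposition \ref{trans.prop}, there is an $s \in RL(k)$ with $sl\,y_0 = -y_0$. The set $sl \cdot RM(k)$ is dense in $M^-$. So by Lemma \ref{outer.lem}, $l$ is $R$-equivalent to a point of $B(k)$ for some triad. By Proposition \ref{lift.prop}, it is $R$-equivalent to a point of $D(k)$. Now apply Proposition \ref{cube.prop}.
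\end{proof}

Together with \eqref{levi}, this proves part (1) of Theorem \ref{main}.

\section{$D_5$ case: triviality of the Whitehead group} \label{D5.sec}

We now repeat the argument of section \ref{E7.sec} one level down, inside $M$. Write $(\,,)$ for the Killing form on $\fh$, and put
\[
Y_1 = \{ y \in Y \mid [y,y_0] = 0 \text{ and } 3(y,y_0) = (y_0,y_0) \}.
\]
Over $\kbar$, a Cartan subalgebra of $\fh$ containing $y_0$ meets $Y$ in $56$ points. Of these, $27$ lie in $Y_1$, and they form one orbit under the Weyl group of $M$. So $Y_1$ is a single $M$-orbit. The stabilizer $M_1$ of a point is connected reductive of type $D_5$, and $\dim Y_1 = 32$.

\begin{lemma} \label{point.lem}
If $H$ is split by an extension of degree prime to $3$, then $Y_1(k)$ is nonempty.
\end{lemma}

\begin{proof}
Over $K$, the group $M$ is a Levi subgroup of $L$. Its derived group acts on the $27$-dimensional $\sqrt a$-eigenspace of $y_0$ as the group of norm isometries of an Albert algebra. This algebra acquires zero divisors over an extension of degree prime to $3$, so it is not a division algebra \cite[\S40]{KMRT}. It is therefore reduced, and it has elements of rank one. The $16$-dimensional projective homogeneous variety $X$ of lines of rank one thus has a $K$-point, and its $K$-points are dense. (If $K = k \times k$, this applies to each factor.)

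Send $y \in Y_1$ to its two eigenlines in $W$ for the eigenvalues $\pm 3\sqrt a$. These are lines of rank one in the $\pm\sqrt a$-eigenspaces of $y_0$. Their stabilizers in $M$ are opposite parabolic subgroups that meet in the stabilizer of $y$. So this map identifies $Y_1$ with a dense open subset of $\Res_{K/k}X$.
\end{proof}

\begin{lemma} \label{pair2.lem}
There is a dense open $M$-stable subset of $Y_1 \times Y_1$ whose $k$-points $(y,y')$ have the following property. There is a triad
\[
A = A_{12} \times A_3 = \Res_{F_2/k}\SL_1(Q') \times \SL_1(Q_3),
\]
with $F_2$ quadratic \'etale, such that
\[
y = p + p_3, \quad y' = p' + p_3, \quad y_0 = p_3 + u.
\]
Here $p,p' \in Q'$ and $p_3 \in Q_3$ are pure quaternions with square $a$, and $p+p'$ is invertible. The element $u \in \fd$ is semisimple and acts on $V_3$ with eigenvalues $\pm 2\sqrt a$ and six zeros.
\end{lemma}

\begin{proof}
Work over $\kbar$. Let $\omega$ be a weight of $V_3$, viewed as an element $\omega^*$ of $\fd$ as in the proof of Proposition \ref{cube.prop}. By \eqref{h.dec}, the eigenvalues of $h_3 + 2\omega^*$ on $\fh$ are $0,\pm2$, so this element is conjugate to $h$. We may therefore assume that $y_0 = \sqrt a\,(h_3+2\omega^*)$. Then $\sqrt a\,h$ lies in $Y_1$, and $A_{12} = A_1 \times A_2$ lies in $M$.

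The $A_{12}$-orbit of $\sqrt a\,h$ has dimension $4$. As in Lemma \ref{pair.lem}, a general pair of its points has the stated form and generates a Lie algebra whose derived algebra is $\fa_1 \oplus \fa_2$. By \eqref{h.dec}, $Z_L(A_{12})^\circ = A_3.D.S$. The centralizer of $y_0$ in this group has dimension $1+16+1 = 18$, and it fixes the orbit pointwise. So the $M$-translates of the general pairs form a set of dimension
\[
80 - (6+18) + 8 = 64 = \dim (Y_1 \times Y_1).
\]
Finally, a $k$-rational pair determines $A_{12}$ over $k$, and hence also $A_3$ and $D$.
\end{proof}

In the situation of the lemma, let $D_1$ be the derived group of the centralizer of $u$ in $D$. It is a form of $\Spin_6$ containing $z_3$. The group $B_1 = A_{12}.D_1$ is a semisimple $k$-subgroup of $M$.

\begin{prop} \label{trans2.prop}
Suppose that $\cd_2(k) \le 3$. If $(y,y')$ is as in Lemma \ref{pair2.lem} and $y' \in M(k)y$, then $y' \in B_1(k)y$.
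\end{prop}

\begin{proof}
The element $g = p+p'$ of $Q'^\times$ conjugates $y$ to $y'$. Put $\nu = \Nrd(g) \in F_2^\times$.

\emph{Step 1: $N_{F_2/k}(\nu)$ is a norm from $K$.} For any $v \in Y(k)$, the eigenlines of $v$ for $\pm3\sqrt a$ span a plane in $W$ that is defined over $k$. On it, the quadratic form $n_v(x) = \qform{x,vx}$ is similar to $\qform{1,-a}$. If $l \in L(k)$ has multiplier $\chi(l)$, then $n_{lv} \cong \chi(l)\,n_v$. Taking $v = y_0$ shows that the multiplier of every element of $M(k)$ is a norm from $K$. Hence $n_{y'} \cong n_y$.

On the other hand, the planes attached to $y$ and $y'$ lie in $W_8$. The action of $A$ on $W_8$ extends to $\Res_{F/k}\GL_1(Q)$, with $F^\times$ acting through the norm. The element $(g,1)$ conjugates $y$ to $y'$ on $W_8$, and it multiplies the alternating form by $N_{F_2/k}(\nu)$. So $N_{F_2/k}(\nu)$ is a similarity factor of $n_y$, and therefore a norm from $K$.

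\emph{Step 2: reduction to $\nu \in k^\times$.} It follows that $\nu$ is the product of some $\lambda \in k^\times$ and a norm from $K \otimes F_2 = F_2[p]$. This is \cite[2.13]{EL} when $K \otimes F_2$ is a field, and it is immediate otherwise. Multiplying $g$ on the right by a unit of $F_2[p]$, we may assume that $\Nrd(g) = \lambda$.

Since $W_8$ is defined over $k$, we have $[Q_3] = \cores_{F_2/k}[Q']$. As $(\lambda) \cup [Q'] = 0$, the projection formula gives $(\lambda) \cup [Q_3] = 0$. Hence $\lambda$ is also a reduced norm from $Q_3$.

\emph{Step 3: $\lambda$ is a spinor norm.} We claim that $\lambda$ is in the image of the connecting map
\[
(D_1/\langle z_3\rangle)(k) \to k^\times/k^{\times2}.
\]
By Step 2, $\lambda$ is a norm from a field $E$ that splits $Q_3$. Over $E$, the space $V_3$ carries a form $q$ as in \eqref{cliff}, whose discriminant $\delta$ is that of $F_2$. The image and kernel of $u$ give a decomposition $q = q_2 \perp q_6$. Here $q_2$ has signed discriminant $a$, and $(D_1)_E = \Spin(q_6)$.

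The form $q_6$ has signed discriminant $a\delta$. Over $E(\sqrt a,\sqrt\delta)$ it is Witt-equivalent to $q$, and the algebra $Q'$ splits there because $p^2 = a$. So by \eqref{cliff}, Lemma \ref{qf.lem}(b) applies to $q_6$. Thus $\lambda$ is a norm from a finite extension $E'$ of $E$ over which $q_6$ is isotropic. Every element of $E'^\times$ is the spinor norm of a point of the split torus attached to a hyperbolic plane in $q_6$. The claim now follows from \eqref{NP}.

\emph{Step 4: conclusion.} By Step 3, there is a $\tilde d \in D_1(\kbar)$ that is fixed by the Galois automorphisms fixing $\sqrt\lambda$ and is multiplied by $z_3$ by the others. The element $\tilde g = g/\sqrt\lambda$ of $A_{12}(\kbar)$ behaves in the same way, with $\epsilon_1\epsilon_2$ in place of $z_3$. By \eqref{center}, $\tilde g\tilde d$ lies in $B_1(k)$. It carries $y$ to $y'$, because $D$ centralizes $\fa$.
\end{proof}

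\begin{theorem} \label{triv.thm}
If $\cd_2(k) \le 3$ and $H$ is split by an extension of degree prime to $3$, then $L(k)/R = 1$.
\end{theorem}

\begin{proof}
By Lemma \ref{point.lem}, there is a $y \in Y_1(k)$. Let $M_1$ be its stabilizer in $M$. By Proposition \ref{trans.prop}, every class in $L(k)/R$ is represented by some $m \in M(k)$. Multiplying $m$ by an element of $RM(k)$, we may assume that $(y,my)$ is as in Lemma \ref{pair2.lem}. Then $m \in B_1(k)M_1(k)$ by Proposition \ref{trans2.prop}.

The Lie algebra of the center of $M_1$ is spanned by $\Lie(S)$, $y_0$ and $y$, so the connected center splits over $K$. The Galois group therefore acts on a maximal torus of $M_1$ through a subgroup of $\Aut(D_5) \times \Z/2$, which has order $2^9 \cdot 3 \cdot 5$. It acts on a maximal torus of $B_1$ through the automorphism group of the root system $A_1^2 \times D_3$, which has order $2^7 \cdot 3$.

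By Lemma \ref{tori.lem}, the elements of $B_1(k)$ and of $M_1(k)$ have finite order prime to $3$ in $L(k)/R$. By Theorem \ref{exp.thm}, they are trivial there, and so is $m$.
\end{proof}

Together with \eqref{levi}, this proves part (2) of Theorem \ref{main}.

\section{$E_8$ case: zero-cycles}

\begin{proof}[Proof of part (3) of Theorem \ref{main}]
By the moving lemma, every zero-cycle on $G^c$ is rationally equivalent to one supported on $G$. So the kernel of the degree map is generated by the push-forwards of the classes $[g]-[1]$, where $g \in G(k')$ and $k'/k$ is finite. The hypotheses persist over $k'$. It therefore suffices to show that $z = [g]-[1]$ is zero for $g \in G(k)$.

Points that are $R$-equivalent are rationally equivalent on $G^c$. So $[E:k]\,z = 0$ for every finite extension $E$ with $\Wh(E,G) = 1$.

Take a finite Galois extension that splits $H$, and let $E$ be the fixed field of a Sylow $2$-subgroup. Then $\Wh(E,G) = 1$ by part (2). Thus $z$ is killed by an odd integer.

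Next take $E = k(\sqrt a)$. Over $E$, the group $M$ is a Levi subgroup of $G$, so $G_E$ has index $E_{8,2}^{78}$ or $E_{8,4}^{28}$, or is split. In the first case, $\Wh(E,G) = 1$ by \cite{ACP} and \cite{Th}. In the other two, $H_E$ is split by an extension of degree at most $2$, and part (2) applies. Thus $2z = 0$, and so $z = 0$.
\end{proof}

\begin{rmks} \label{final}
(i): The index $E_{8,1}^{133}$ occurs over $\mathbb C(\!(t_1)\!)(\!(t_2)\!)(\!(t_3)\!)$. Indeed, the simply connected group of type $E_7$ contains a commuting triple of elements of order $4$ with finite centralizer \cite{BFM}, and the associated loop torsor is anisotropic \cite{GP}. This torsor is split by an extension of $2$-power degree, so part (2) of Theorem \ref{main} applies to the corresponding group $G$.

(ii): Since $S$ is split, the projection $L \to L/S = H^{\mathrm{ad}}$ is surjective on points over fields and semilocal rings. So Theorems \ref{exp.thm} and \ref{triv.thm} also hold for $H^{\mathrm{ad}}(k)/R$.

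(iii): Here is what remains when the mod $3$ Rost invariant is nonzero. The proof of Theorem \ref{exp.thm} shows that every class in $\Wh(k,G)$ is represented in a maximal torus of a group $D$ of type $D_4$. The Galois group of such a torus can contain $(\Z/3)^2$, and then Lemma \ref{tori.lem} does not apply. Since $\Wh(k(\sqrt a),G) = 1$, the Kneser--Tits problem for $G$ is equivalent to the injectivity of restriction along one extension of degree at most $2$, on a group of exponent dividing $3$. We do not prove this injectivity.
\end{rmks}

\end{document}
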